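\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathcal L}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\begin{frontmatter}
\title{Beyond the kinetic time: persistence of Rayleigh--Jeans spectra
in the $\beta$-FPUT chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wave Turbulence theory assigns to a long $\beta$-FPUT chain an
equipartition time of order $\beta^{-2}$, the kinetic time. Published
rigorous results on the microscopic dynamics stop at $\beta^{-4/3}$.
We prove that Gaussian states with a Rayleigh--Jeans spectrum and a
nonzero chemical potential keep their energy spectrum up to the time
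$\beta^{-2-c}$, with $c>0$, uniformly in the thermodynamic limit.
These states can be arbitrarily far from equipartition. The
$\beta^{-2}$ law therefore does not hold for all initial spectra.
The proof combines a resolvent estimate, valid below the kinetic time,
with a multiscale bound on the production of wave action.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The computation carried out at Los Alamos by Fermi, Pasta, Ulam and
Tsingou (FPUT) was meant to show a weakly anharmonic chain sharing its
energy among the normal modes \cite{FPUT}. It did not, and the question
became how long equipartition takes. The question is most relevant, and
hardest, when the number $N$ of particles tends to infinity at a fixed
energy per particle.

Wave Turbulence theory proposes an answer, reviewed by Onorato, Lvov,
Dematteis and Chibbaro \cite{OLDC}. For large $N$ the spectrum should obey
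a four-wave kinetic equation, and the equipartition time should be the
time scale of that equation. For the quartic chain with unit energy per
particle this is $\beta^{-2}$, or $\epsilon^{-4}$ in the notation of
\cite{OLDC}. The law is supported by simulations \cite{Pistone,Fu}.

Rigorous results concern much shorter times; see the surveys
\cite{BCM,GLMrev}. For the Gibbs measure, packets of modes and Toda
integrals are adiabatic invariants up to times of order $\beta^{-1}$,
uniformly in $N$ \cite{MBC,GMMP}. Out of equilibrium, Vassilev and Wu
\cite{VW} justify the kinetic equation to first order for
$\beta=N^{-\gamma}$, $0<\gamma<1$, up to the time
$N^{-0}\min(N,\beta^{-4/3})$.

The kinetic equation conserves the wave action, which the chain does not.
Its equilibria are therefore the Rayleigh--Jeans spectra
$T/(\omega_k-\mu)$, and only $\mu=0$ means equipartition \cite{OLDC}.
Germain, La and Menegaki proved that the nonsingular ones are stable
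solutions of the kinetic equation \cite{GLM}. For \emph{pinned} lattices,
a plateau that outlasts the kinetic time was observed numerically by Mendl,
Lu and Lukkarinen \cite{MLL}. Huveneers and Lukkarinen analyzed it by means
of a dressed phonon number, for a narrow band separated from zero
\cite{HL}. That work is the closest to ours in spirit. The FPUT chain has
no spectral gap, and its action-violating processes have arbitrarily small
denominators.

Here we prove that the plateau exists for the Hamiltonian dynamics of the
$\beta$-FPUT chain, in the thermodynamic limit, and that it lasts longer
than the kinetic time by a power of $\beta$. We know of no published
result that reaches the kinetic time for this chain at positive energy
density, uniformly in $N$. The power that we gain is small, and we treat
Rayleigh--Jeans data only. We do not derive the kinetic equation for
general spectra.

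Several tools are borrowed. Transporting a Gaussian measure with the help
of a modified energy comes from the work of Tzvetkov and collaborators
\cite{Tz,ST}, and the exit-time argument goes back to Bourgain \cite{Bo}.
Resolvent expansions graded by polynomial degree are familiar from
stochastic particle systems \cite{LQSY}. The tail bounds are those of
Lata{\l}a and of Adamczak and Wolff \cite{La,AW}.

Section~\ref{sec:set} states the result. Sections~\ref{sec:res}--\ref{sec:short}
control the production of wave action on a short ring, below the kinetic
time. Section~\ref{sec:multi} assembles such estimates on many scales to
cross the kinetic time, and Section~\ref{sec:tl} removes the restriction
on the size.

\section{The chain and its Rayleigh--Jeans states}\label{sec:set}

\subsection{Hamiltonian formulation and main result}

With $r_j=q_{j+1}-q_j$, the Hamiltonian is
\begin{equation}
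\mathcal H=\sum_{j=0}^{N-1}H_j,\qquad
H_j=\frac{p_j^2}{2}+\frac{r_j^2}{2}+\frac{\beta}{4}r_j^4,\qquad\beta>0 .
\end{equation}
We use $(r,p)$ as variables, with periodic boundary conditions:
$\dot r_j=p_{j+1}-p_j$ and $\dot p_j=V'(r_j)-V'(r_{j-1})$, where
$V'(r)=r+\beta r^3$. The mode $k\in\frac{2\pi}{N}\mathbb Z_N$ has frequency
$\omega_k=2|\sin(k/2)|$ and energy
$\mathcal E_k=\frac12(|\hat p_k|^2+|\hat r_k|^2)$, where the hat denotes the
unitary Fourier transform.

Fix $\mu\in\mathbb R\setminus[0,2]$ and set
\begin{equation}\label{eq:RJ}
e_k=\frac{T\,\tilde\omega_k}{\tilde\omega_k-\mu},\qquad
\tilde\omega_k=\sqrt{\omega_k^2+k_0^2},\qquad k_0=\beta^{9/5},
\end{equation}
with $T$ determined by $N^{-1}\sum_ke_k=1$. The temperature $T$ is positive
for $\mu<0$ and negative for $\mu>2$. The infrared cutoff $k_0$ changes the
Rayleigh--Jeans energy spectrum by $O(\beta^{9/5})$, uniformly in $k$.
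Initially, $r$ and $p$ are independent centered Gaussian sequences, both
with covariance $C_l=N^{-1}\sum_ke_ke^{ikl}$. Brackets denote the average
over these data, so that $\langle\mathcal E_k(0)\rangle=e_k$.

\begin{theorem}
There are $\beta_0,C>0$, depending only on $\mu$, such that for
$0<\beta<\beta_0$, for all $N\ge\beta^{-3}$ and for
\[
0\le t\le\beta^{-2-1/4000},
\]
every Lipschitz $2\pi$-periodic function $f$ satisfies
\begin{equation}\label{eq:main}
\Big|\frac1N\sum_kf(k)\big(\langle\mathcal E_k(t)\rangle-e_k\big)\Big|
\le C\beta^{9/10}\big(\|f\|_\infty+\|f'\|_\infty\big).
\end{equation}
\end{theorem}

The limit $N\to\infty$ may thus be taken first, at fixed $\beta$. For
$\mu$ slightly larger than 2, the spectrum \eqref{eq:RJ} concentrates at
$k=\pi$. For example, there are data with $99\%$ of the energy in $1\%$ of
the modes, for which this remains true over a number of kinetic times that
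diverges as $\beta\to0$.

\subsection{Equations in normal variables}

Put $\lambda=\beta/(1+3\beta)$ and replace $t$ by $\sqrt{1+3\beta}\,t$.
We interleave the variables on a ring of $n=2N$ sites by setting
$u_{2j}=p_j/\sqrt{1+3\beta}$ and $u_{2j+1}=r_j$. Then
\begin{equation}\label{eq:u}
\dot u_x=v_{x+1}-v_{x-1},\qquad
v_x=u_x+\lambda\,1_{x\text{ odd}}\,(u_x^3-3u_x).
\end{equation}
This flow preserves Lebesgue measure. The amplitude
$\psi_\kappa=n^{-1/2}\sum_xu_xe^{-i\kappa x}$, with
$\kappa\in\frac{2\pi}n\mathbb Z_n$, has the signed linear frequency
$\omega(\kappa)=2\sin\kappa$. We write $e(\kappa)=e_{2\kappa}$ and
$\tilde\omega(\kappa)=\tilde\omega_{2\kappa}$. The function $e$ is even,
$\pi$-periodic and comparable to $|\omega|+k_0$. The function
\begin{equation}
g=\frac{\omega}{e}=\frac{\omega-\mu\sigma}{T},\qquad
\sigma=\frac{\omega}{\tilde\omega},
\end{equation}
is odd and bounded.

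Let $\nu$ be the measure under which $\xi_\kappa=\psi_\kappa/\sqrt{e(\kappa)}$
is the Fourier transform of a real white noise $\xi_x$. Its density is
proportional to $e^{-Q}$, where
\begin{equation}
Q=\frac12\sum_x\xi_x^2=\frac1{2T}\sum_\kappa
\Big(1-\frac{\mu}{\tilde\omega}\Big)|\psi_\kappa|^2
\end{equation}
is a combination of the harmonic energy and the wave action. The law $\nu'$
of our initial data differs from $\nu$ only by the factor
$(1+3\beta)^{-1/2}$ on the even sites. A Gaussian integration gives
$\|d\nu'/d\nu\|_{L^2(\nu)}\le e^{C\lambda^2n}$, so that for every event $A$
\begin{equation}\label{eq:bare}
\nu'(A)\le e^{C\lambda^2n}\,\nu(A)^{1/2}.
\end{equation}

Colons denote Wick ordering with respect to $\nu$. Since $u_x$ has
variance one, $u_x^3-3u_x=\wick{u_x^3}$. Let
$a_\kappa=\partial/\partial\xi_\kappa$. Its adjoint $a^*_\kappa$ in
$L^2(\nu)$ is Wick multiplication by $\xi_\kappa$. Multiplication by $u_x$
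equals $c_x^*+c_x$, and we put $d_x=\partial_{u_{x-1}}-\partial_{u_{x+1}}$.
Explicitly,
\[
c_x=n^{-1/2}\sum_\kappa e^{-i\kappa x}\sqrt e\,a_\kappa,\qquad
d_x=i\,n^{-1/2}\sum_\kappa e^{-i\kappa x}g\sqrt e\,a_\kappa .
\]
The generator of \eqref{eq:u} is $\LL=\LL_0+\lambda\LL_1$, with
\begin{equation}\label{eq:L}
\LL_0=i\sum_\kappa\omega\,a_\kappa^*a_\kappa,\qquad
\LL_1=\sum_{j=1}^4X_j,\qquad
X_j=\binom3{j-1}\sum_{x\text{ odd}}(c_x^*)^{4-j}c_x^{\,j-1}d_x .
\end{equation}
The operator $X_j$ removes $j$ ``in'' waves and creates $4-j$ ``out'' waves.
After symmetrization its coefficient is a constant times
\begin{equation}\label{eq:vertex}
\frac1n\,\chi\Big(\sum_{\rm out}\kappa_i-\sum_{\rm in}\kappa_i\Big)
\sqrt{e_1e_2e_3e_4}\,\sum_{\rm in}g_i,\qquad
\chi(K)=1_{K=0}-1_{K=\pi}.
\end{equation}
Here $e_i=e(\kappa_i)$, and similarly for other functions. For any group of
waves, $\Omega$ denotes the sum of their signed frequencies.

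\subsection{Conventions and Gaussian estimates}

Throughout, $\lambda$ is small and constants depend only on $\mu$. We write
$A\lesssim B$ for $A\le C(\log\frac1\lambda)^CB$. Until
Section~\ref{sec:tl}, all rings satisfy $k_0^{-1}\le n\le\lambda^{-3}$.

Norms without subscript are those of $L^2(\nu)$, and operators act on
polynomials whose degree is bounded by an absolute constant. We write $P\dn$
for the adjoint of Wick multiplication by $P$. On such polynomials
\begin{equation}\label{eq:basic}
\|P\dn\|\lesssim\|P\|,\qquad
\sum_x\big(\|c_xP\|^2+\|d_xP\|^2\big)\lesssim\|P\|^2 .
\end{equation}
In particular $X_1,X_2,X_3$ are bounded, by the Cauchy--Schwarz inequality
in $x$.

Let $P$ be a homogeneous Wick polynomial of degree $d\ge2$. Splitting the
indices of its symmetric coefficient tensor into two nonempty groups gives a
matrix. Let $\|P\|_\times$ be the largest operator norm of these matrices.
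For real polynomials and $s\ge2$ we use
\begin{align}
\|P\|_{L^s}&\le s^{d/2}\|P\| &&\text{if $\deg P\le d$},\label{eq:hyper}\\
\|P\|_{L^s}&\le C_d\big(s^{1/2}\|P\|+s^{d/2}\|P\|_\times\big)
&&\text{if $P$ is Wick homogeneous}.\label{eq:AW}
\end{align}
The first is hypercontractivity \cite{Ja}. The second follows from
\cite[Theorem 1.3]{AW}, which bounds $\|P\|_{L^s}$ by
$C_d\sum_{\mathcal J}s^{\#\mathcal J/2}\|\cdot\|_{\mathcal J}$, a sum of
injective norms of the tensor over all partitions $\mathcal J$ of its
indices. The partitions with at least two blocks are controlled by
$\|P\|_\times$. Markov's inequality gives
$\nu(|P|>3\|P\|_{L^s})\le e^{-s}$.

We say that $P$ has kernel $\gamma$ if
$P=n^{1-d/2}\sum\gamma\,\wick{\xi_{\kappa_1}\cdots\xi_{\kappa_d}}$, summed over
$\sum\kappa_i\in\{0,\pi\}$. Let $\Av$ be the uniform average over the allowed
wave numbers, and $\Av_{I,K}$ the average under the further constraint
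$\sum_{i\in I}\kappa_i=K$, where $I$ is a nonempty proper subset of the
indices. Then
\begin{equation}\label{eq:kernel}
\|P\|^2\lesssim n\Av|\gamma|^2,\qquad
\|P\|_\times^2\lesssim\sup_{I,K}\Av_{I,K}|\gamma|^2 .
\end{equation}
The second bound holds because each matrix is block diagonal in $K$ modulo
$\pi$, and each block is bounded by its Hilbert--Schmidt norm.

\section{Resonances and quasi-resonances}\label{sec:res}

\subsection{Counting quasi-resonances}

\begin{lemma}\label{lem:count}
Consider $j$ waves with prescribed total wave number $K$, and put
$A=A(K)=4|\sin(K/2)|$. For $1/n\le y\le1$, uniformly in $K$ and $E$, the
indicator $\mathbf 1$ of $|\Omega-E|\le y$ satisfies
\begin{align}
j=2:&\quad\Av\mathbf 1\lesssim\frac{y}{\sqrt{(A+y)(y+|A-|E||)}}
\le\sqrt{\frac y{A+y}},\label{eq:c2}\\
j=3:&\quad\Av\mathbf 1\lesssim y^{1/2},\qquad
\Av e_1e_2e_3\mathbf 1\lesssim y,\label{eq:c3}\\
j=4:&\quad\Av\mathbf 1\lesssim y.\label{eq:c4}
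\end{align}
\end{lemma}

\begin{proof}
The function $\Omega$ is Lipschitz, and $e$ changes by a bounded factor over
a mesh cell, so sums may be replaced by integrals. For $j=2$ we have
$\Omega=4\sin(K/2)\cos(\kappa_1-K/2)$, which gives \eqref{eq:c2}. Integrating
over a third wave number gives the first part of \eqref{eq:c3}.

For $j=4$, form two pairs with totals $K'$ and $K-K'$. By \eqref{eq:c2},
$\int(\Av\mathbf 1)^2dE\lesssim y^2/(A+y)$ for each pair. By the
Cauchy--Schwarz inequality, the fraction at fixed $K'$ is
$\lesssim y\,(A(K')+y)^{-1/2}(A(K-K')+y)^{-1/2}$. Integration over $K'$ gives
\eqref{eq:c4}.

It remains to prove the weighted bound. Two of the three frequencies, say
$\omega_1$ and $\omega_2$, have the same sign. With $\kappa=\kappa_3$ and
$b=|\sin((K-\kappa)/2)|$, we then have $|\omega_1|+|\omega_2|\le4b$, and so
$e_1e_2e_3\lesssim b^2+k_0$. The term $k_0$ contributes
$k_0y^{1/2}\lesssim y$. By \eqref{eq:c2}, the term $b^2$ contributes at most
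\[
y\sum_\pm\int_0^{2\pi}\frac{b^{3/2}\,d\kappa}{\sqrt{y+|\Gamma_\pm(\kappa)|}},
\qquad\Gamma_\pm=2\sin\kappa\pm4\sin\frac{K-\kappa}2-E .
\]
Differentiation shows that $|\sin^2\kappa-b^2|\le|\Gamma_\pm'|$ and
$|4\sin^2\kappa-b^2|\le3|\Gamma_\pm''|$. Hence
$b^2\lesssim|\Gamma_\pm'|+|\Gamma_\pm''|$. Since $\Gamma_\pm$ is a
trigonometric polynomial of degree two in $\kappa/2$, the set where
$|\Gamma_\pm|\le z$ and $|\Gamma_\pm'|+|\Gamma_\pm''|\ge z'$ has measure
$O(\sqrt{z/z'})$. Summing over dyadic $z\ge y$ and $z'$ shows that the
integral is $\lesssim1$.
\end{proof}

Summing over dyadic $y$, we obtain the following bounds for
$1/n\le\delta\le1$ and $\Delta=(\delta+|E-\Omega|)^{-1}$:
\begin{equation}\label{eq:I}
\Av_{j=2}\Delta\lesssim\frac1{\sqrt{\delta(\delta+|E|)}},\qquad
\Av_{j=3}e_1e_2e_3\Delta\lesssim1,\qquad\Av_{j=4}\Delta\lesssim1 .
\end{equation}
For the first bound, use \eqref{eq:c2} if $A>|E|/2$, and
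$\Delta\lesssim(\delta+|E|)^{-1}$ otherwise.

\subsection{Quartets that change the wave action}

Processes that convert one wave into three, or none into four, are not
resonant \cite{Bus}. We need a quantitative form of this fact.

\begin{lemma}\label{lem:nonres}
Let $\kappa_1+\dots+\kappa_4\in\{0,\pi\}$. The two largest of the $e_i$ are
comparable. If $\sum\sgn\omega_i\ne0$, the product of any three of the $e_i$
is $\lesssim|\Omega|+k_0$.
\end{lemma}

\begin{proof}
Each $|\omega_i|$ is at most the sum of the other three, which gives the
first claim. For the second, we may assume
$0\le\omega_1\le\omega_2\le\omega_3$, after relabelling and a global change
of sign. The addition formula gives
$|\omega_4|\le(\omega_1+\omega_2)|\cos\kappa_3|+\omega_3$. Therefore
\[
\Omega\ge(\omega_1+\omega_2)(1-|\cos\kappa_3|)\ge\omega_2\omega_3^2/8 .
\]
The product of any three of the $|\omega_i|$ is at most
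$3\omega_2\omega_3^2$.
\end{proof}

\subsection{The nonlinearity between two resolvents}

Put $D=(\delta+|\LL_0|)^{-1/2}$. The trivial bound $\|DX_jD\|\lesssim\delta^{-1}$
would limit perturbation theory to times $\lambda^{-1}$. The next estimate
extends it to times just below $\lambda^{-2}$.

\begin{lemma}\label{lem:op}
For $1/n\le\delta\le1$,
\[
\|DX_jD\|\lesssim\delta^{-1/2}\quad(j=1,2,3),\qquad
\|DP\dn D\|\lesssim\delta^{-1/2}\|DP\| .
\]
\end{lemma}

\begin{proof}
For polynomials $U,U'$, the scalar product $(U',DX_jDU)$ is the sum of
$(a_{\rm out}DU',a_{\rm in}DU)$ against the coefficient \eqref{eq:vertex}.
Here $a_{\rm in}$ and $a_{\rm out}$ are the products of the corresponding
$a_\kappa$. Expand this scalar product in an orthonormal eigenbasis of
$\LL_0$. On an eigenvector with eigenvalue $-iE$, the two factors $D$ become
$\Delta_{\rm in}^{1/2}$ and $\Delta_{\rm out}^{1/2}$. Since
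$\sum_{\rm in}\|a_{\rm in}U\|^2\lesssim\|U\|^2$, and likewise for $U'$, it
suffices to bound, uniformly in $E$, the matrix \eqref{eq:vertex} multiplied
by $(\Delta_{\rm in}\Delta_{\rm out})^{1/2}$.

This matrix is block diagonal in the total wave number modulo $\pi$. The
squared Hilbert--Schmidt norm of a block is bounded by the supremum, over
the two totals, of
\[
\Av_{\rm out}\Big[\Delta\prod e_i\Big]\;
\Av_{\rm in}\Big[\Delta\Big(\sum g_i\Big)^2\prod e_i\Big].
\]
For $j=1,3$, one factor is $\lesssim\delta^{-1}$ and the other is
$\lesssim1$ by \eqref{eq:I}.

For $j=2$ a cancellation is needed. Plane vectors satisfy
$|z-z'|^2\ge|z||z'|\,\big|z/|z|-z'/|z'|\big|^2$. Taking $z=(\omega_1,k_0)$ and
$z'=(-\omega_2,k_0)$ gives
$\tilde\omega_1\tilde\omega_2(\sigma_1+\sigma_2)^2\le\Omega^2$. Hence
$e_1e_2(g_1+g_2)^2\lesssim\Omega^2\le2E^2+2(E-\Omega)^2$. Let $I$ denote the
first bound in \eqref{eq:I}. For $|E|\le8$ the product of the two averages is
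$\lesssim I(E^2I+1)\lesssim\delta^{-1}$. For $|E|>8$ it is bounded.

For $P\dn$ there are no out waves, and the matrix is a single row. The claim
follows from $(\delta+|E|)(\delta+|E-\Omega|)\ge\delta(\delta+|\Omega|)$.
\end{proof}

\section{The dressed wave action}\label{sec:dress}

\subsection{Removal of the nonresonant quartets}

For a symbol $m$, let $[m]$ be the quartic Wick polynomial with kernel
$\frac18\chi(\sum\kappa_i)\,m\sqrt{e_1e_2e_3e_4}$. The linear function
$w_x=d_xQ$ is orthogonal to $u_x$, because $g$ is odd. Therefore
\begin{equation}
F:=\LL_1Q=\sum_{x\text{ odd}}\wick{u_x^3w_x}=\Big[-i\sum g_i\Big],
\qquad X_4=F\dn .
\end{equation}
Put $\eta=\lambda^{8/5}$ and $\varphi=\exp(-\Omega^2/\eta^2)$, and define
\begin{equation}\label{eq:G}
G=[m],\qquad m=\frac1T\Big(1-\mu\,\frac{1-\varphi}{\Omega}\sum\sigma_i\Big).
\end{equation}
Since $\LL_0[m]=[i\Omega m]$ and $\LL_0Q=0$, we find
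\begin{equation}\label{eq:Y}
\begin{gathered}
F_r:=\LL_0G+F=\Big[\frac{i\mu}{T}\varphi\sum\sigma_i\Big],\\
Y:=\LL(Q+\lambda G)=\lambda F_r+\lambda^2\LL_1G .
\end{gathered}
\end{equation}
We call $Y$ the \emph{production}.

Write $\sigma=\sgn\omega+\zeta$. Then $|\zeta|\le k_0^2/\tilde\omega^2$, and so
$\Av e\zeta^2\lesssim k_0^2$. Let $m^\circ$ be the symbol \eqref{eq:G} with
$\sgn\omega$ in place of $\sigma$. Put $G^\circ=[m^\circ]$ and
$G'=G-G^\circ$. We have $|1-\varphi|/|\Omega|\lesssim(\eta+|\Omega|)^{-1}$
and $k_0\le\eta$. Lemma~\ref{lem:nonres} therefore gives
\begin{equation}\label{eq:m}
|m^\circ|\times(\text{product of any three }e_i)\lesssim1,\qquad
|m^\circ|^2e_1e_2e_3e_4\lesssim(\max e_i)^{-2}.
\end{equation}
The average of $(\max e_i)^{-2}$ is $\lesssim1$ as soon as two wave numbers
are free. For $G'$ we use the three-wave bound in \eqref{eq:I} with
$\delta=\eta$. By \eqref{eq:kernel},
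\begin{equation}\label{eq:Gnorm}
\|G^\circ\|\lesssim\sqrt n,\qquad\|G^\circ\|_\times\lesssim1,\qquad
\|G'\|\lesssim\sqrt{nk_0^2/\eta}\lesssim\lambda\sqrt n .
\end{equation}

We split $Y=\lambda^2Y^\circ+Y'$, where $Y^\circ=\LL_1G^\circ$. We shall also
meet the polynomial
\begin{equation}\label{eq:Z}
Z=\sum_{x\text{ odd}}
\wick{\big(3u_x^2\,(c_xG)+3u_x\,(c_x^2G)+c_x^3G\big)w_x}\,.
\end{equation}

The reflection $u_x\mapsto u_{2x_0-x}$ about any site $x_0$ preserves $\nu$,
$Q$, $G^\circ$ and $G'$, and changes the sign of $\LL_0$ and $\LL_1$. Thus
$Y^\circ$, $Y'$ and $Z$ are odd under it. So is the part of $Z$ that comes
from $G^\circ$. In particular, these polynomials contain no constant term
and no term $\wick{\xi_\kappa\xi_{-\kappa}}$.

\subsection{The size of the production}

Set $a=10^{-3}$. We call a ring \emph{short} if $n=64\tau$, with $\tau$ an
integer such that
\begin{equation}\label{eq:short}
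\theta:=\lambda\sqrt\tau\in[\lambda^{1/15},2\lambda^{5a}] .
\end{equation}
On a short ring we take $\delta=1/\tau$ and $R=(\delta-\LL_0)^{-1}$.

\begin{lemma}\label{lem:Y}
On a short ring,
\[
\|DY^\circ\|+\|DZ\|\lesssim\sqrt n,\qquad
\|DF_r\|\lesssim\lambda\theta\sqrt n,\qquad
\|DY'\|\lesssim\lambda^2\theta\sqrt n .
\]
\end{lemma}

\begin{proof}
The polynomials $X_1G^\circ$, $X_2G^\circ$ and $X_3G^\circ$ have degrees
$6$, $4$ and $2$. They arise by contracting one, two or three waves of
$G^\circ$ with the vertex \eqref{eq:vertex}. Each contracted wave carries a
factor $e$, each free wave a factor $\sqrt e$, and one wave carries the
bounded factor $g$. By \eqref{eq:m} and Lemma~\ref{lem:nonres}, their kernels
obey
\begin{equation}\label{eq:gam}
|\gamma_6|^2\lesssim\frac{e_4e_5e_6}{\max(e_1,e_2,e_3)},\qquad
|\gamma_4|\lesssim1,\qquad|\gamma_2|\lesssim e_1 .
\end{equation}
For $\gamma_6$, average first over waves $4,5,6$, using \eqref{eq:I}. For
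$\gamma_4$, use the four-wave bound in \eqref{eq:I}. The kernel $\gamma_2$ is
supported on $\kappa_1+\kappa_2=\pi$, where $\Omega=2\omega_1$. In all three
cases $\Av|\gamma|^2/(\delta+|\Omega|)\lesssim1$, which proves the bound on
$DY^\circ$.

The part of $Z$ that comes from $G^\circ$ obeys the same bounds
\eqref{eq:gam}, since it differs only in the position of the factor $g$. By
\eqref{eq:basic} and \eqref{eq:Gnorm}, the contributions of $G'$ to
$D\LL_1G$ and to $DZ$ have norm
$\lesssim\delta^{-1/2}\|G'\|\lesssim\theta\sqrt n$.

Finally, consider $F_r$. By \eqref{eq:I}, the terms with $\zeta$ contribute
$\lesssim nk_0^2$ to $\|DF_r\|^2$. Where $\sum\sgn\omega_i\ne0$,
Lemma~\ref{lem:nonres} gives
\[
e_1e_2e_3e_4\,\varphi^2\lesssim(\eta+|\Omega|)^{4/3}\varphi^2\lesssim\eta^{4/3}.
\]
Hence $\|DF_r\|^2\lesssim n\lambda^{32/15}\le n\lambda^2\theta^2$. The bound
on $DY'$ follows.
\end{proof}

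\subsection{The production in a block}

Let $P$ be Wick homogeneous of degree $d\ge1$ and let $h$ be a function on
the ring. We localize $P$ by setting
\[
P_h=\frac1d\sum_xh(x)\,\wick{\xi_x\,\partial P/\partial\xi_x}\,,
\]
and extend this definition by linearity. For $h=1$ we recover $P$. We use
only $h=1$ and the tent functions
$h_{\tau,x_0}(x)=(1-|x-x_0|/\tau)_+$.

\begin{lemma}\label{lem:loc}
On a short ring, for these $h$,
\begin{gather}
\|DY^\circ_h\|\lesssim\sqrt n,\qquad
\|DY'_h\|+\lambda\|DG\dn Y_h\|\lesssim\lambda^2\theta\sqrt n .\label{eq:loc1}
\end{gather}
Moreover, each homogeneous component of $RY_h^\circ$ satisfies
\begin{equation}\label{eq:loc2}
\|RY^\circ_h\|_\times\lesssim\tau^{17/18}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=\sum_K\hat h_Ke^{iKx}$, with $|K|\le\pi$. The term $K$ shifts one
wave number of $P$ by $K$. This permutes the entries of the tensor and
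changes $(\delta+|\Omega|)^{-1}$ by a factor of at most $1+2|K|/\delta$. Since
$|\hat h_K|\lesssim\min(1,\delta^2/K^2)$, we have
$\sum_K|\hat h_K|(1+2|K|/\delta)\lesssim1$. The bounds on $DY_h^\circ$ and
$DY_h'$ thus follow from Lemma~\ref{lem:Y}. For \eqref{eq:loc2} it suffices
to prove
\begin{equation}\label{eq:flat}
\Av_{I,K}\frac{|\gamma_d|^2}{(\delta+|\Omega|)^2}\lesssim\delta^{-17/9},
\qquad d=2,4,6 .
\end{equation}

\emph{Degree six.} Under $\Av_{I,K}$, at least two of
$\kappa_1,\kappa_2,\kappa_3$ are free. So \eqref{eq:gam} gives
\begin{equation}\label{eq:g6}
\Av_{I,K}|\gamma_6|^4\lesssim1 .
\end{equation}
One of the two groups contains at least three waves, so \eqref{eq:c3} gives
$\Av_{I,K}(\delta+|\Omega|)^{-4}\lesssim\delta^{-7/2}$. By the
Cauchy--Schwarz inequality, the left side of \eqref{eq:flat} is
$\lesssim\delta^{-7/4}$.

\emph{Degree two.} Here
$|\gamma_2|/(\delta+|\Omega|)\lesssim1+k_0/\delta\lesssim\delta^{-1/10}$.

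\emph{Degree four.} We use the symmetrized kernel $\gamma_4^{\rm s}$, which
is $\lesssim1$. If one group has three waves, \eqref{eq:c3} gives
$\delta^{-3/2}$. Suppose that the groups are two pairs, and put
$\rho=\delta^{1/9}$. If one pair has $A\ge\rho^7$, then \eqref{eq:c2} gives
$\delta^{-3/2}\rho^{-7/2}=\delta^{-17/9}$. Otherwise the quartet is
\[
(\kappa,\,K-\kappa,\,\kappa',\,-K-\kappa'),\qquad|K|=O(\rho^7),
\]
and we must show that $\Av_{I,K}|\gamma_4^{\rm s}|^2\lesssim\rho$.

Up to a constant factor,
$\gamma_4=\chi(\sum\kappa_i)\sqrt{e_1e_2}\,\Phi(\kappa_3,\kappa_4)$, where
\[
\Phi=\sqrt{e_3e_4}\sum_{K'\in\{0,\pi\}}\Av_q\,
m^\circ(\kappa_3,\kappa_4,q,q')\,e(q)e(q')\big(g(q)+g(q')\big)
\]
and $q'=K'-\kappa_3-\kappa_4-q$. The function $\Phi$ is symmetric, and it is
odd under a simultaneous change of sign of its arguments. Hence
$\gamma_4^{\rm s}$ vanishes at $K=0$.

Discard those $\kappa,\kappa'$ for which $|\omega|<\rho$, a fraction
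$O(\rho)$. In each $\Phi$, discard the $q$ for which $|\omega(q)|<\rho$ or
$|\omega(q')|<\rho$; by \eqref{eq:m} the error is $\lesssim\rho$. In what
remains, no frequency changes sign as $K$ moves to $0$. By
Lemma~\ref{lem:nonres}, either $m^\circ$ is constant or
$\eta+|\Omega|\gtrsim\rho^3$. The summand thus has $K$-derivative
$\lesssim\rho^{-6}$. It follows that $|\gamma_4^{\rm s}|\lesssim\rho$ outside
the discarded set. This proves \eqref{eq:flat}.

It remains to bound $G\dn Y_h$, which is a constant plus a quadratic
polynomial. The constant is $(G,Y_h)$, and it vanishes by reflection about
the center of $h$. The quadratic part is the contraction of $G$ with
$\lambda^2(X_1G)_h$. By \eqref{eq:g6} and \eqref{eq:Gnorm},
\[
\|(X_1G)_h\|_\times\lesssim1+\|G'\|\lesssim1 .
\]
Therefore
$\lambda\|DG\dn Y_h\|\lesssim\lambda\delta^{-1/2}\lambda^2\|G\|
\lesssim\lambda^2\theta\sqrt n$.
\end{proof}

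\section{A short ring below the kinetic time}\label{sec:short}

\subsection{Transport of the Gaussian measure}

Conservation of volume gives, for every set $A$ and every time $t$,
\begin{equation}\label{eq:transport}
\nu\{u(t)\in A,\ Q(u(t))-Q(u(0))\le b\}\le e^b\,\nu(A).
\end{equation}

We apply this to sets $\mathcal G=\{|P_i|\le b_i\}$ defined by at most
$\lambda^{-C}$ polynomials of bounded degree. Their coefficients and the
numbers $1/b_i$ are at most $\lambda^{-C}$, and the conditions always include
$\max_x|u_x|\le\lambda^{-1/4}$. Let $\mathcal G'$ be the same set with the
$b_i$ halved. On $\mathcal G$, all the $\dot P_i$ are bounded by
$\lambda^{-C}$. Suppose that a trajectory leaves $\mathcal G$ before time
$\lambda^{-3}$. Then it is outside $\mathcal G'$ at one of $\lambda^{-C}$
fixed grid times, no later than its exit time. Consequently,
\begin{equation}\label{eq:exit}
\nu\{\text{exit occurs, and $Q$ grows by at most $b$ until then}\}
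\le\lambda^{-C}e^b\,\nu(\mathcal G'^{\,c}).
\end{equation}

\subsection{Large deviations of the production}

\begin{proposition}\label{prop:block}
On a short ring let $s=\theta^{-1/5}$ and $h=h_{\tau,x_0}$. With
$\nu$-probability at least $1-e^{-s/2}$, for all $t\le\tau$,
\begin{equation}\label{eq:block}
\max_x|u_x(t)|\le\lambda^{-1/4},\qquad
\Big|\int_0^tY_h(u(t'))\,dt'\Big|\le\lambda^2\tau\,s^{2/3}.
\end{equation}
\end{proposition}

The point is that the exponent $2/3$ is smaller than one.

\begin{proof}
Lemma~\ref{lem:op} does not cover the term $X_4=F\dn$, which reflects the
fact that $\nu$ is not invariant. We first remove it by a conjugation.

Annihilation operators commute with each other, and
$[G\dn,\LL_0]=-(\LL_0G)\dn$. Hence
$e^{-\lambda G\dn}\LL\,e^{\lambda G\dn}=\LL_0+B$, where
\begin{equation}\label{eq:B}
B=\lambda(X_1+X_2+X_3)+\lambda F_r\dn
+\sum_{l=1}^3\frac{(-1)^l\lambda^{l+1}}{l!}\operatorname{ad}_{G\dn}^l\LL_1 .
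\end{equation}
The exponentials are finite sums on polynomials. They differ from the
identity by operators of norm $\lesssim\lambda\|G\|\lesssim\theta$.

We have $[P\dn,c_x^*]=(c_xP)\dn$ for real $P$. Each commutator in
\eqref{eq:B} is therefore a sum of operators
$\sum_{x\text{ odd}}(c_x^*)^iW_xd_x$, where $W_x$ is a product of factors
$c_x$ and $(c_x^jG)\dn$. These factors have norm $\lesssim1$, because
translation invariance and \eqref{eq:basic} give
$\|c_xG\|^2\lesssim\|G\|^2/n$. By \eqref{eq:basic}, such an operator has norm
$\lesssim1$ if $i\ge1$, and $\lesssim\sqrt n$ if $i=0$. For $l=1$, the terms
with $i=0$ add up to $Z\dn$, with $Z$ as in \eqref{eq:Z}.

We apply Lemmas~\ref{lem:op} and \ref{lem:Y} to $X_j$, $F_r\dn$ and $Z\dn$,
and use $\|D\|^2\le\tau$ for the other terms. This gives
\begin{equation}\label{eq:DBD}
\|DBD\|\lesssim\lambda\sqrt\tau+\lambda^2\theta\sqrt{\tau n}
+\lambda^2\sqrt{\tau n}+\tau(\lambda^2+\lambda^3\sqrt n)\lesssim\theta .
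\end{equation}

Now let $h$ be the tent function or $h=1$. Put $M=1/a$ and
$\tilde Y=e^{-\lambda G\dn}Y_h=Y_h-\lambda G\dn Y_h$, and define
\[
\Psi=e^{\lambda G\dn}\sum_{l=0}^MR(BR)^l\tilde Y,\qquad
\Xi=e^{\lambda G\dn}(BR)^{M+1}\tilde Y .
\]
The sum telescopes, so that $Y_h=(\delta-\LL)\Psi+\Xi$. Along a trajectory,
\begin{equation}\label{eq:cob}
\int_0^tY_h\,dt'=\Psi(u(0))-\Psi(u(t))+\int_0^t(\delta\Psi+\Xi)\,dt' .
\end{equation}

The resolvent factorizes as $R=DUD$ with $\|U\|\le\sqrt2$, and $B$ raises the
degree by at most two. By \eqref{eq:loc1} and \eqref{eq:DBD}, we can write
\[
\Psi=\lambda^2RY^\circ_h+\sum_{l=1}^M\Psi_l,\qquad
\deg\Psi_l\le6+2l,\qquad\|\Psi_l\|\lesssim\theta^l\lambda^2\tau .
\]
Here $\Psi_1$ also collects the corrections to the term $l=0$. Moreover
$\|RY_h^\circ\|\lesssim\tau$ and
$\|\Xi\|\lesssim\theta^{M+1}\lambda^2\sqrt\tau$.

By \eqref{eq:short}, $\frac12\lambda^{-a}\le s\le\lambda^{-1/75}$ and
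$s^3\le\tau^{1/18}$. We apply \eqref{eq:AW} and \eqref{eq:loc2} to the
leading term, and \eqref{eq:hyper} to the others. Since $\theta=s^{-5}$,
\begin{align*}
\|\Psi\|_{L^s}&\lesssim\lambda^2\tau\Big(s^{1/2}+s^3\tau^{-1/18}
+\sum_{l\ge1}s^{3-4l}\Big)\lesssim\lambda^2\tau s^{1/2},\\
\tau\|\Xi\|_{L^s}&\lesssim\lambda^2\tau\,s^{-4M}\sqrt\tau\lesssim\lambda^2\tau,
\qquad\quad\|\lambda G\|_{L^s}\lesssim\theta s^2=s^{-3}.
\end{align*}

Let $\mathcal G$ be the set where $\max|u_x|\le\lambda^{-1/4}$,
$|\lambda G|\le1$, and $|\Psi|,\tau|\Xi|\le\frac14\lambda^2\tau s^{2/3}$ for
both choices of $h$. The factor $s^{1/6}$ absorbs the logarithms, so
$\nu(\mathcal G'^{\,c})\le Ce^{-s}$. As long as the trajectory stays in
$\mathcal G$ and $t\le\tau$, identity \eqref{eq:cob} gives \eqref{eq:block}
for both choices of $h$. For $h=1$, together with \eqref{eq:Y}, this shows
that $Q$ changes by at most $2+\theta^2s^{2/3}\le3$. The proposition now
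follows from \eqref{eq:exit}.
\end{proof}

\section{Crossing the kinetic time}\label{sec:multi}

We now take a ring, and a time, longer than $\lambda^{-2}$. We shall show
that $Q$ changes by at most a small power $S$ of $1/\lambda$. By
\eqref{eq:transport}, we can then neglect only those events whose
probability is well below $e^{-S}$. Proposition~\ref{prop:block} reaches such
probabilities only for very small blocks, and adding up the production of all
these blocks would give much more than $S$. We therefore use large blocks
wherever possible, and subdivide only the exceptional ones.

\subsection{Locality}\label{sec:locality}

Put $\ell=\lambda^{-28/15}$, so that $\tau\ge\ell$ in \eqref{eq:short}. We
call a quantity \emph{negligible} if it is $O(\exp(-\lambda^{-1/20}))$. We
use three facts about rings with $n\ge64\ell$.

The functions $e^{\pm1/2}$, $g$ and $m$ are analytic and bounded by
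$\lambda^{-C}$ for $|\operatorname{Im}\kappa_i|\le k_0/8$. For $m$ this uses
$k_0\le\eta$. Their Fourier coefficients therefore decay like
$\lambda^{-C}e^{-k_0|x|/8}$, and on a ring they are replaced by their
periodizations. The constant $T$ is given by a Riemann sum of such a
function. Since $k_0\ell\ge\lambda^{-1/15}$, the dependence on $n$ and the
tails beyond distance $\ell/C$ are negligible, even after multiplication by
powers of $1/\lambda$.

\smallskip\noindent
(L1) Write $Y_h=\sum_xh(x)y_x$. On the set $\max|u_x|\le\lambda^{-1/4}$, the
polynomial $y_x$ is negligibly close to a polynomial that does not depend on
$n$ and involves only sites within distance $\ell$ of $x$. Indeed, $y_x$ is
built from the above coefficients by finitely many convolutions, products
and Wick contractions.

\smallskip\noindent
(L2) Let $\ell\le\tau\le\lambda^{-3}$, and consider at most $\lambda^{-C}$
windows $|x-x_0|\le30\tau$, separated by at least $4\tau$, in a ring with
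$n\ge64\tau$. Their joint law is negligibly close, in total variation, to
that of independent windows taken from rings of size $64\tau$. Indeed, the
two covariance matrices have dimension at most $\lambda^{-C}$, are bounded
below by $k_0/C$, and are negligibly close entrywise. This holds for $\nu$
and for $\nu'$, with no upper bound on $n$.

\smallskip\noindent
(L3) Suppose that two solutions of \eqref{eq:u}, on any rings, start from the
same data in $|x-x_0|\le30\tau$, and are bounded there by $2\lambda^{-1/4}$
up to a time $t\le\tau$. Then their difference on $|x-x_0|\le2\tau$ is
negligible up to time $t$. Indeed, $v_x$ is $2$-Lipschitz in $u_x$ on this
range. The usual iteration of the integral equation \cite{MPPT} bounds the
difference by $4\lambda^{-1/4}(4\tau)^l/l!$, with $l=28\tau$.

\subsection{Decomposition into blocks}

Put $c=a/4$ and $S=\lambda^{-12a}$. Let $\tau_0$ be the power of two in
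$[\lambda^{-2+10a},2\lambda^{-2+10a})$. Let $t_*$ be the smallest multiple of
$\tau_0$ that exceeds $2\lambda^{-2-c}$, and put $n_0=64t_*$.

\begin{proposition}\label{prop:long}
On the ring of size $n_0$, with $\nu$-probability at least $1-e^{-S/2}$, for
all $t\le t_*$,
\[
\max_x|u_x(t)|\le\lambda^{-1/4},\qquad|Q(u(t))-Q(u(0))|\le S .
\]
\end{proposition}

\begin{proof}
Put $\tau_j=2^{-j}\tau_0$ and $s_j=(\lambda^2\tau_j)^{-1/10}$. Let $J$ be the
first index with $s_J\ge8S$. Then $s_0$ is comparable to $\lambda^{-a}$, and
$\lambda\sqrt{\tau_J}$ to $\lambda^{60a}$. So \eqref{eq:short} holds for all
$j\le J$.

\emph{Good and bad windows.} Call the data in $|x-x_0|\le30\tau_j$
\emph{$j$-good} if they can be extended to a configuration of the ring of
size $64\tau_j$ whose trajectory satisfies \eqref{eq:block}. Otherwise call
them \emph{$j$-bad}. On that short ring, the window is $j$-bad with
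probability at most $e^{-s_j/2}$, by Proposition~\ref{prop:block}.

On the ring of size $n_0$, the centers $x_0\in\tau_j\mathbb Z$ fall into 64
classes of separated windows. By (L2), a given class contains
$l=\lceil8S/s_j\rceil$ or more $j$-bad windows with probability at most
$(n_0e^{-s_j/2})^l$ plus a negligible term. This is at most $2e^{-2S}$.

Let $\mathcal A$ be the set of configurations that have at most $512S/s_j$
$j$-bad windows for each $j<J$, and none for $j=J$. We have shown that
$\nu(\mathcal A^c)\lesssim e^{-2S}$.

Let $\mathcal G$ be the set where $\max|u_x|\le\lambda^{-1/4}$ and
$|\lambda G|\le S/4$. By \eqref{eq:AW} and \eqref{eq:Gnorm},
\[
\|\lambda G\|_{L^{2S}}\lesssim\lambda\sqrt{n_0S}+\lambda S^2(1+\lambda\sqrt{n_0})
\lesssim\lambda^{5a}S .
\]
Hence $\nu(\mathcal G'^{\,c})\le2e^{-2S}$.

\emph{The production up to a stopping time.} Stop the trajectory when it
exits $\mathcal G$, or at the first multiple of $\tau_J$ at which it lies
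outside $\mathcal A$, or at $t_*$, whichever comes first. Let $t$ be any time
up to and including the stopping time.

A $j$-block is a pair $(x_0,t_0)$ of multiples of $\tau_j$ with $t_0<t$. Its
production is
\[
\int_{t_0}^{\min(t,\,t_0+\tau_j)}Y_{h_{\tau_j,x_0}}(u(t'))\,dt' .
\]
We call the block good if the window of $u(t_0)$ around $x_0$ is $j$-good. By
(L1), (L3) and \eqref{eq:block}, the production of a good block is at most
$2\lambda^2\tau_js_j^{2/3}$ in absolute value.

The tents form a partition of unity, so $\int_0^tY\,dt'$ is the sum of the
productions of the $0$-blocks. We replace each bad block by at most six
blocks of the next scale, halving its time interval and using
\[
h_{\tau,x_0}=\tfrac12h_{\tau/2,\,x_0-\tau/2}+h_{\tau/2,\,x_0}
+\tfrac12h_{\tau/2,\,x_0+\tau/2}.
\]
Then we repeat the procedure. Each block receives a total weight in $[0,1]$.
Since $u(t_0)\in\mathcal A$ at the starting time of every block, the
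procedure ends at scale $J$, and for $j\ge1$ it uses at most
$C(t_*/\tau_j)(S/s_j)$ blocks of scale $j$. Therefore
\begin{align*}
\Big|\int_0^tY\,dt'\Big|
&\lesssim\frac{n_0t_*}{\tau_0^2}\,\lambda^2\tau_0s_0^{2/3}
+\sum_{j=1}^J\lambda^2t_*\,S\,s_j^{-1/3}\\
&\lesssim\lambda^{-2c-10a-2a/3}+\lambda^{a/3-c}S
\ \lesssim\ \lambda^{a/12}S .
\end{align*}
For small $\lambda$ this is less than $S/2$. By \eqref{eq:Y} and the bound on
$\lambda G$, we conclude that $|Q(u(t))-Q(u(0))|\le S$ up to the stopping
time.

By \eqref{eq:transport} and \eqref{eq:exit}, the trajectory is stopped before
$t_*$ with probability at most $\lambda^{-C}e^Se^{-2S}\le e^{-S/2}$.
\end{proof}

\subsection{Persistence of the correlations}

Still on the ring of size $n_0$, let $\Gamma$ be the average of $u_xu_{x+y}$
over the sites $x$ of a given parity, and let $\bar\Gamma$ be its mean under
$\nu$. Since $e$ is bounded, $\|\Gamma-\bar\Gamma\|\lesssim n_0^{-1/2}$. By
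\eqref{eq:hyper} with $s=2S$,
\[
\nu(|\Gamma-\bar\Gamma|>\lambda^{0.98})\le e^{-2S}.
\]
By \eqref{eq:transport} and Proposition~\ref{prop:long}, the same event at any
time $t\le t_*$ has $\nu$-probability at most $2e^{-S/2}$.

Since $\lambda^2n_0\ll S$, inequality \eqref{eq:bare} shows that this event,
and the exceptional event of Proposition~\ref{prop:long}, have
$\nu'$-probability at most $e^{-S/5}$. On the exceptional event we bound
$|\Gamma|$ by the conserved energy. Using translation invariance and
returning to the original variables, we obtain on this ring, for all $j$ and
$l$,
\begin{equation}\label{eq:corr}
|\langle r_j(t)r_{j+l}(t)\rangle-C_l|+|\langle p_j(t)p_{j+l}(t)\rangle-C_l|
\le C\lambda^{0.98}.
\end{equation}

\section{The thermodynamic limit}\label{sec:tl}

Let now $N\ge\beta^{-3}$ be arbitrary, so that $n>n_0$. We regard the solution
as a periodic solution on $\mathbb Z$. Conservation of energy and translation
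invariance give
\begin{equation}\label{eq:energy}
\langle H_j(t)\rangle=1+\tfrac34\beta
\end{equation}
on every ring and at all times. We first show that large amplitudes, which
do occur somewhere in a very long chain, are unlikely to affect the origin.

\subsection{A bound on the amplitude}

Call the initial data in $|x-x_0|\le30t_*$ \emph{regular} if they extend to a
configuration of the ring of size $n_0$ whose trajectory is bounded by
$\lambda^{-1/4}$ up to time $t_*$. Put $L=\lambda^{-60}$. By
Proposition~\ref{prop:long}, \eqref{eq:bare} and (L2), all the windows with
$|x_0|\le L$ are regular, except with probability at most $CLe^{-S/5}$.

Define
\[
W=\int_0^{t_*}\max_{|x|\le L}|\dot u_x|\,dt .
\]
By \eqref{eq:u} and \eqref{eq:energy},
$\langle|\dot u_x|^{4/3}\rangle\le C$. Bounding the maximum by the
$\ell^{4/3}$ norm gives $\langle W\rangle\le Ct_*L^{3/4}$. Hence
$W\le L/(100t_*)$, except with probability at most
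$Ct_*^2L^{-1/4}\le\lambda^{10}$.

Assume that both events hold. Divide $[0,t_*]$ into at most $W+1$ intervals,
on each of which every $u_x$ with $|x|\le L$ varies by at most one. Suppose
that $|u_x|\le\lambda^{-1/4}+1$ for $|x|\le L'$ up to the beginning of an
interval. This holds initially with $L'=L$. Then
$|u_x|\le\lambda^{-1/4}+2$ on the same sites up to the end of the interval.
We apply (L3), with $\tau=t_*$, to the solution and to the extension of each
regular window. This restores the bound $\lambda^{-1/4}+1$ for
$|x|\le L'-30t_*$.

After the last interval we still have $L'\ge L-30t_*(W+1)\ge30t_*$. The
solution is thus bounded by $\lambda^{-1/4}+1$ on $|x|\le30t_*$ up to time
$t_*$.

\subsection{Proof of the theorem}

By (L2), we can couple the data on the rings of sizes $n$ and $n_0$ so that
they coincide on $|x|\le30t_*$, except with negligible probability. By the
preceding bound, Proposition~\ref{prop:long} and (L3), there is an event
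$\mathcal B$ of probability at most $C\lambda^{10}$ outside which the two
solutions are bounded by $2\lambda^{-1/4}$, and negligibly close, for
$|x|\le2t_*$ and $t\le t_*$.

The event $\mathcal B$ carries little energy. On the ring of size $n_0$ we
have
\[
\langle H_j(t)1_{\mathcal B}\rangle\le\langle\mathcal H^2\rangle^{1/2}
\,\mathbb P(\mathcal B)^{1/2}\le Cn_0\lambda^5\le C\lambda^2 .
\]
For $|j|\le\beta^{-2}$, the averages $\langle H_j(t)1_{\mathcal B^c}\rangle$ on
the two rings are negligibly close. By \eqref{eq:energy}, the bound
$\langle H_j(t)1_{\mathcal B}\rangle\le C\lambda^2$ therefore holds on the ring
of size $n$ as well. Both $|r_0r_l|$ and $|p_0p_l|$ are at most $H_0+H_l$. So
\eqref{eq:corr} holds on the large ring for $|l|\le\beta^{-2}$, the
dependence of $C_l$ on the ring being negligible.

Finally, write $f(k)=\sum_l\hat f_le^{ikl}$. Then
\[
\frac1N\sum_kf(k)\big(\langle\mathcal E_k(t)\rangle-e_k\big)
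=\sum_l\hat f_l\Big(\tfrac12\langle r_0r_l+p_0p_l\rangle(t)-C_l\Big).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_l|\hat f_l|\le C(\|f\|_\infty+\|f'\|_\infty),\qquad
\sum_{|l|>\beta^{-2}}|\hat f_l|\le C\beta\|f'\|_\infty .
\]
We use \eqref{eq:corr} for $|l|\le\beta^{-2}$ and \eqref{eq:energy} for the
other terms, which gives \eqref{eq:main}. The time range of the theorem is
covered, because $c=1/4000$ and $t_*\ge\sqrt{1+3\beta}\,\beta^{-2-c}$.
\qed

\section{Conclusions}

We have shown that, in the thermodynamic limit, the $\beta$-FPUT chain has
translation-invariant states far from equipartition whose spectrum survives
beyond the kinetic time. In the notation of \cite{OLDC}, their equipartition
time is at least $\epsilon^{-4-1/2000}$. The estimate
$T_{eq}\sim\epsilon^{-4}$ may describe the approach to a Rayleigh--Jeans
spectrum, but it does not in general describe the approach to equipartition.
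The states covered include those at negative temperature.

The following questions remain open.

\begin{itemize}
\item We have not optimized the exponent $c$, and the threshold $\beta_0$ given
by the proof is far below the values used in simulations. A heuristic count
of the processes that convert two waves into four suggests a lifetime of
order $\beta^{-4}$. We have proved neither this lower bound nor any upper
bound.

\item The cutoff $k_0$ makes the initial correlations decay on a length
shorter than our smallest block. We expect that it can be removed.

\item The proof relies on the small production of $Q$, which is special to
Rayleigh--Jeans spectra. It would be valuable to show that other spectra
first relax to one of these, as the kinetic equation suggests.

\item A cubic term in the potential is not covered. It adds a vertex of size
$\sqrt\lambda$, for which an estimate like Lemma~\ref{lem:op} would control
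the expansion only up to times of order $\lambda^{-1}$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{FPUT} E. Fermi, J. Pasta, S. Ulam (with M. Tsingou), Studies of
nonlinear problems, Los Alamos report LA-1940 (1955).
\bibitem{OLDC} M. Onorato, Y. V. Lvov, G. Dematteis, S. Chibbaro, Wave
Turbulence and thermalization in one-dimensional chains, Phys. Rep. 1040
(2023) 1; arXiv:2305.18215.
\bibitem{Pistone} L. Pistone, S. Chibbaro, M. D. Bustamante, Y. V. Lvov,
M. Onorato, Universal route to thermalization in weakly-nonlinear
one-dimensional chains, Math. Eng. 1 (2019) 672.
\bibitem{Fu} W. Fu, Y. Zhang, H. Zhao, Universal scaling of the
thermalization time in one-dimensional lattices, Phys. Rev. E 100 (2019)
010101.
\bibitem{BCM} D. Bambusi, A. Carati, A. Maiocchi, A survey on rigorous
results for the dynamics of periodic FPU chains, arXiv:2606.07018.
\bibitem{GLMrev} P. Germain, J. La, A. Menegaki, A review on the kinetic
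theory of oscillator chains, arXiv:2606.01358.
\bibitem{MBC} A. Maiocchi, D. Bambusi, A. Carati, An averaging theorem for
FPU in the thermodynamic limit, J. Stat. Phys. 155 (2014) 300.
\bibitem{GMMP} T. Grava, A. Maspero, G. Mazzuca, A. Ponno, Adiabatic
invariants for the FPUT and Toda chain in the thermodynamic limit, Commun.
Math. Phys. 380 (2020) 811.
\bibitem{VW} K. Vassilev, B. Wu, Rigorous derivation of the wave kinetic
equation for full $\beta$-FPUT system, arXiv:2605.19308.
\bibitem{GLM} P. Germain, J. La, A. Menegaki, Stability of Rayleigh--Jeans
equilibria in the kinetic FPU equation, arXiv:2409.01507.
\bibitem{MLL} C. B. Mendl, J. Lu, J. Lukkarinen, Thermalization of oscillator
chains with onsite anharmonicity and comparison with kinetic theory, Phys.
Rev. E 94 (2016) 062104.
\bibitem{HL} F. Huveneers, J. Lukkarinen, Pre-thermalization in a classical
phonon field: slow relaxation of the number of phonons, arXiv:2002.10868.
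\bibitem{Tz} N. Tzvetkov, Quasi-invariant Gaussian measures for
one-dimensional Hamiltonian partial differential equations, Forum Math. Sigma
3 (2015) e28.
\bibitem{ST} C. Sun, N. Tzvetkov, Quasi-invariance of Gaussian measures for
the $3d$ energy critical nonlinear Schr\"odinger equation, arXiv:2308.12758.
\bibitem{Bo} J. Bourgain, Periodic nonlinear Schr\"odinger equation and
invariant measures, Commun. Math. Phys. 166 (1994) 1.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau,
Superdiffusivity of asymmetric exclusion process in dimensions one and two,
Commun. Math. Phys. 244 (2004) 455.
\bibitem{La} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses,
Ann. Probab. 34 (2006) 2315.
\bibitem{AW} R. Adamczak, P. Wolff, Concentration inequalities for
non-Lipschitz functions with bounded derivatives of higher order, Probab.
Theory Relat. Fields 162 (2015) 531; arXiv:1304.1826.
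\bibitem{Ja} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press,
1997.
\bibitem{Bus} M. D. Bustamante, K. Hutchinson, Y. V. Lvov, M. Onorato, Exact
discrete resonances in the Fermi--Pasta--Ulam--Tsingou system, Commun.
Nonlinear Sci. Numer. Simul. 73 (2019) 437.
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo,
Velocity of a perturbation in infinite lattice systems, J. Stat. Phys. 19
(1978) 499.
\end{thebibliography}
\end{document}
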